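\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\d{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\A}{{\bf A}}
\newcommand{\E}{{\bf E}}
\newcommand{\V}{{\bf V}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bq}{{\bf q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\title{\bf The time-dependent Ginzburg--Landau superconductivity model:
global well-posedness in arbitrary domains and non-uniqueness below $L^3$}
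\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional time-dependent Ginzburg--Landau
equations are globally well posed in every open set, provided the initial
order parameter is bounded. The initial magnetic potential and the applied
field need only be square integrable. In Lipschitz domains the initial
order parameter may be any $L^3$ function, and the exponent $3$ is optimal:
if the relaxation constant $\eta$ exceeds an absolute constant, then for
every Ginzburg--Landau parameter and every domain there is an initial
state, belonging to $L^p$ for all $p<3$, from which a continuum of weak
solutions emanates. For small $\eta$, depending on $p>2$, uniqueness holds
for all $L^p$ data.
\end{abstract}

\section{Introduction}

In the Ginzburg--Landau theory \cite{GL,GE}, a superconductor
$\Omega\subset\R^3$ in an applied field ${\bf H}$ is described by a complex
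order parameter $\psi$, a magnetic potential $\A$ and an electric potential
$\phi$. These are determined only up to a change of gauge. With the Lorentz
gauge $\phi=-\nabla\cdot\A$, the time-dependent Ginzburg--Landau equations
(TDGL) read
\begin{align}
&\eta\,\partial_t\psi+\Big(\frac i\kappa\nabla+\A\Big)^2\psi
+(|\psi|^2-1)\psi-i\eta\kappa\psi\nabla\cdot\A=0,\label{PDE1}\\
&\partial_t\A+\nabla\times(\nabla\times\A)-\nabla(\nabla\cdot\A)
+{\rm Re}\Big[\psi^*\Big(\frac i\kappa\nabla+\A\Big)\psi\Big]
=\nabla\times{\bf H},\label{PDE2}
\end{align}
where $\eta,\kappa>0$ and $\psi^*$ is the conjugate of $\psi$. The last
term on the left of \eqref{PDE2} is minus the supercurrent. We impose
\begin{align}
&\nabla\psi\cdot{\bf n}=0,\quad \A\cdot{\bf n}=0,\quad
(\nabla\times\A-{\bf H})\times{\bf n}=0
&&\text{on }\partial\Omega\times(0,T),\label{bc}\\
&\psi(\cdot,0)=\psi_0,\quad\A(\cdot,0)=\A_0&&\text{in }\Omega.\label{init}
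\end{align}

For smooth domains and $H^1$ data, well-posedness goes back to
\cite{CHL,Du94,TW95}. Later work has weakened either the assumption on the
domain or the assumption on the data. Nonconvex polygons were treated by Li
and Zhang \cite{LZ}. Li and Yang \cite{LY} obtained a unique global weak
solution in curved polyhedra, for $\psi_0\in H^1$ with $|\psi_0|\le1$ and
$\A_0\in{\bf H}_{\rm n}({\rm curl},{\rm div})$; see also \cite{Li17}. Their
proof depends on the compactness of
${\bf H}_{\rm n}({\rm curl},{\rm div})$ in ${\bf L}^2$ and on its embedding
into ${\bf L}^{3+\delta}$, both of which require some regularity of the
boundary.

Rough data have been studied in smooth domains and in the whole space, under
various gauges. In $\R^3$, Rodr\'iguez-Bernal and Wang \cite{RW} proved
existence for $L^3$ data and uniqueness for $L^4$ data. Fan and Jiang
\cite{FJ} constructed three-dimensional weak solutions for $L^2$ data.
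Uniqueness is known for $L^2$ data in two dimensions \cite{RW,FO12}, and
for $\psi_0,\A_0\in L^3$ in three dimensions by Fan, Gao and Guo
\cite{FGG}. Conditional uniqueness criteria are given in \cite{FO09}. To
our knowledge, uniqueness for $L^2$ data in three dimensions has remained
open.

In this paper we remove every assumption on the domain from the theorem of
\cite{LY}, and we find the optimal Lebesgue exponent for $\psi_0$. As in
\cite{LY}, we first solve for $\psi$ with $\A$ given and use a pointwise
bound for $\psi$. An integration by parts then replaces all embedding and
compactness theorems. The potential $\A_0$ can be any $L^2$ field, even
when $\psi_0$ is only in $L^3$. Below $L^3$ we show that uniqueness fails
for large $\eta$, which answers the $L^2$ question in the negative.

The counterexample follows the strategy of Jia and \v Sver\'ak \cite{JS},
in which non-uniqueness is deduced from the instability of a scale-invariant
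solution. This strategy was carried out for the forced Navier--Stokes
equations in \cite{ABC}, transferred to bounded domains in \cite{ABC2}, and
applied with computer assistance to the complex Ginzburg--Landau equation,
which has no magnetic potential, in \cite{DS}. Growing Floquet modes of
discretely self-similar Navier--Stokes flows have been used by Buckmaster,
Coiculescu and Li (see the account in \cite{PV}). We also use the background
gauge familiar from the stability theory of vortices \cite{GS}. The new
ingredient is the instability itself, which comes from the nodal spheres of
a real order parameter and is proved by hand. The unstable perturbations of
$\A$ are radial and hence curl-free, which is why the result holds for
every $\kappa$.

\section{Main results}

Let $\Omega\subset\R^3$ be any nonempty open set and $Q=\Omega\times(0,T)$.
We write $L^p,H^1$ for the spaces of real functions on $\Omega$,
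$\cL^p,\cH^1$ for their complex versions, and ${\bf L}^p$ for real vector
fields. We put $(f,g)=\int_\Omega f\cdot g^*\d x$ and denote the $L^2$ norm
by $\|\cdot\|$. Let $\V={\bf H}_{\rm n}({\rm curl},{\rm div})$ be the
Hilbert space of all $\bc\in{\bf L}^2$ with $\nabla\times\bc\in{\bf L}^2$,
$\nabla\cdot\bc\in L^2$ and
\begin{equation}\label{normal}
(\bc,\nabla\varphi)=-(\nabla\cdot\bc,\varphi)
\qquad\text{for all }\varphi\in H^1 .
\end{equation}
In a Lipschitz domain, \eqref{normal} means $\bc\cdot{\bf n}=0$. Finally,
let
\[
\cX(0,T)=C([0,T];{\bf L}^2)\cap L^2(0,T;\V).
\]

\begin{definition}\label{Def}{\bf(Weak solution)}
{\it A weak solution of \eqref{PDE1}--\eqref{init} is a pair with
\[
\psi\in C([0,T];\cL^2)\cap L^4(Q),\qquad
\Big(\frac i\kappa\nabla+\A\Big)\psi\in L^2(Q),\qquad \A\in\cX(0,T),
\]
which satisfies \eqref{init} and, in the sense of distributions on $(0,T)$,
\begin{align*}
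&\eta\ddt(\psi,\varphi)
+\Big(\Big(\frac i\kappa\nabla+\A\Big)\psi,
\Big(\frac i\kappa\nabla+\A\Big)\varphi\Big)
+\big((|\psi|^2-1-i\eta\kappa\nabla\cdot\A)\psi,\varphi\big)=0,\\
&\ddt(\A,\bc)+(\nabla\times\A-{\bf H},\nabla\times\bc)
+(\nabla\cdot\A,\nabla\cdot\bc)
+\Big({\rm Re}\Big[\psi^*\Big(\frac i\kappa\nabla+\A\Big)\psi\Big],\bc\Big)=0
\end{align*}
for all $\varphi\in\cH^1\cap\cL^\infty$ and $\bc\in\V$.}
\end{definition}

By Lemma \ref{Point} below, the first identity forces $\psi$ to be bounded
for $t\ge t_1>0$, so the second identity makes sense. Every weak solution
in the sense of \cite{LY} satisfies Definition \ref{Def}.

\begin{theorem}\label{T1}{\bf(Global well-posedness)}
Let $T>0$, $\psi_0\in\cL^2\cap\cL^p$, $\A_0\in{\bf L}^2$ and
${\bf H}\in L^2(0,T;{\bf L}^2)$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $p=\infty$;
\item[\rm(b)] $p=3$ and $H^1\hookrightarrow L^6$, as is the case in every
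bounded Lipschitz domain;
\item[\rm(c)] $2<p\le4$ and $26\eta<p-2$.
\end{itemize}
Then \eqref{PDE1}--\eqref{init} has exactly one weak solution, and it
depends continuously in $C([0,T];\cL^2)\times\cX(0,T)$ on the data.

In case {\rm(a)}, $|\psi|\le\max(1,\|\psi_0\|_{\cL^\infty})$, and the
dependence is Lipschitz with respect to the $L^2$ norms of the data, with a
constant determined by $\eta,\kappa,T$ and a bound for
$\|\psi_0\|_{\cL^\infty}$. If in addition $\psi_0\in\cH^1$, $\A_0\in\V$ and
${\bf H}\in H^1(0,T;{\bf L}^2)$, then
\begin{equation}\label{reg}
\psi\in L^\infty(0,T;\cH^1),\quad\A\in L^\infty(0,T;\V),\quad
\partial_t\psi,\ \partial_t\A,\ \nabla(\nabla\cdot\A),\
\nabla\times(\nabla\times\A-{\bf H})\in L^2(Q).
\end{equation}
\end{theorem}

Cases (a) and (c) involve no condition on $\Omega$. The regularity
\eqref{reg} is that of \cite{LY}. The energy computation given there treats
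${\bf H}$ as constant in time; our assumption on $\partial_t{\bf H}$ is
used only for \eqref{reg}.

\begin{theorem}\label{T2}{\bf(Non-uniqueness below $L^3$)}
There is an absolute constant $\eta_0$ with the following property. Let
$\eta\ge\eta_0$, $\kappa>0$, $T>0$, and let $x_0$ be a point of an open set
$\Omega\subset\R^3$. Then there is a real function $\psi_0$, compactly
supported in $\Omega$, with
\[
|\psi_0(x)|\le C|x-x_0|^{-1},
\]
such that \eqref{PDE1}--\eqref{init} with $\A_0=0$ and ${\bf H}=0$ has a
continuum of weak solutions. They satisfy $\psi\in L^2(0,T;\cH^1)$.
Exactly one weak solution has identically vanishing supercurrent.
\end{theorem}

The last assertion shows that the non-uniqueness is not an effect of the
gauge. The datum $\psi_0$ lies in weak $L^3$ and in $\cL^p$ for all $p<3$.
Hence, in a curved polyhedron or any other bounded Lipschitz domain,
\emph{the problem is well posed for all $\eta,\kappa$ and all
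$\psi_0\in\cL^p$ if and only if $p\ge3$}. By Theorem \ref{T1}(c), a lower
bound on $\eta$ cannot be omitted from Theorem \ref{T2}. Our value of
$\eta_0$ is very large and is not computed. We do not settle the case
$p<3$ for intermediate $\eta$, nor the endpoint $p=2$ for small $\eta$.

\section{Proof of Theorem \ref{T1}}

Put $\gamma=\eta\kappa^2$, $u=\kappa\psi$ and $\ba=\kappa\A$, and use
$t/\gamma$ as the time variable. We keep the letters $t$ and $T$. With
\[
D_\ba=\nabla-i\ba,\qquad\bj(u,\ba)={\rm Im}(u^*D_\ba u),
\]
the equations become
\begin{align}
&\ddt(u,\varphi)+(i\Phi u,\varphi)+(D_\ba u,D_\ba\varphi)
=((\kappa^2-|u|^2)u,\varphi),\label{U}\\
&\ddt(\ba,\bc)+\gamma(\nabla\times\ba-\kappa{\bf H},\nabla\times\bc)
-(\Phi,\nabla\cdot\bc)=\eta(\bj(u,\ba),\bc),\label{Aeq}
\end{align}
where $\Phi=-\gamma\nabla\cdot\ba$. We allow the more general gauge
$\Phi=-\omega\nabla\cdot\ba$, $\omega>0$, of \cite{FKT}, and call the
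resulting problem $({\rm P}_\omega)$. A solution of \eqref{U} always means
a function $u\in C([0,T];\cL^2)\cap L^4(Q)$ with $D_\ba u\in L^2(Q)$. We
write $\Delta_N$ for the Neumann Laplacian, defined by its form on $H^1$.
Its semigroup is positive and contractive on every $L^p$ \cite{Dav}.

\subsection{Some preliminary lemmas}

We use two standard rules for differentiating in time. Suppose that
$w\in C(I;\cL^2)$ and
\[
\ddt(w,\varphi)=({\bf F},\nabla\varphi)+(F_0,\varphi)
=:\langle\partial_tw,\varphi\rangle
\qquad\text{for }\varphi\in\cH^1\cap\cL^\infty,
\]
with ${\bf F}\in L^2$ and $F_0\in L^1+L^2$ on $\Omega\times I$. For bounded
$\zeta\in L^2(I;\cH^1)\cap H^1(I;\cL^2)$,
\begin{equation}\label{chain}
\ddt(w,\zeta)=\langle\partial_tw,\zeta\rangle+(w,\partial_t\zeta),\qquad
\ddt(\Gamma(w),\zeta)={\rm Re}\langle\partial_tw,\zeta\Gamma'(w)\rangle
+(\Gamma(w),\partial_t\zeta).
\end{equation}
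In the second formula $\zeta\ge0$, the function $\Gamma:\mathbb C\to\R$ is
convex and $C^1$, $\Gamma(w)\in C(I;L^2)$, and the gradient $\Gamma'(w)$ is
bounded and lies in $L^2(I;\cH^1)$. One may also take $\zeta=1$ if
$\Gamma(w)\in C(I;L^1)$. To obtain these rules, test with $\zeta(t)$ or
$\zeta(t)\Gamma'(w(t))$ on $(t-k,t)$ and on $(t,t+k)$, and let $k\to0$.
Convexity gives one of the two inequalities in each case, as in \cite{AL}.

The first lemma is a form of Kato's inequality.

\begin{lemma}\label{Point}
Let $\ba,\Phi\in L^2(Q)$ be real and let $u$ solve \eqref{U} with
$u(0)=u_0$. Then
\begin{equation}\label{pt}
|u(t)|\le e^{\kappa^2t}e^{t\Delta_N}|u_0|,\qquad
|u|\le\max(\kappa,\|u_0\|_{\cL^\infty}),\qquad
|u(t)|^2\le\kappa^2+\frac1{2t}.
\end{equation}
For $2\le p\le4$,
\begin{equation}\label{Lp}
\int_Q\big(|u|^{p-2}|D_\ba u|^2+|u|^{p+2}\big)\d x\d t
\le C_{\kappa,T}\|u_0\|_{\cL^p}^p .
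\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=|u|$ and $\rho_\epsilon=(\rho^2+\epsilon^2)^{1/2}$. Then
$\nabla\rho_\epsilon={\rm Re}(u^*D_\ba u)/\rho_\epsilon$. The function
$u/\rho_\epsilon$ is bounded, and it lies in $L^2(0,T;\cH^1)$ because
$D_\ba(u/\rho_\epsilon)$ and $\ba$ are in $L^2(Q)$. For $\zeta\ge0$,
\[
{\rm Re}\big[D_\ba u\cdot(D_\ba(\zeta u/\rho_\epsilon))^*\big]
=\nabla\rho_\epsilon\cdot\nabla\zeta
+\zeta\frac{|D_\ba u|^2-|\nabla\rho_\epsilon|^2}{\rho_\epsilon}
\ge\nabla\rho_\epsilon\cdot\nabla\zeta .
\]
Let $\mu\ge0$ solve $\mu'=\kappa^2\mu-\mu^3$, and set
$\beta=\kappa^2-3\mu^2$. Given $t'>0$ and
$0\le\zeta_0\in C_c^\infty(\Omega)$, apply \eqref{chain} with
$\Gamma(u)=\rho_\epsilon-\epsilon$ and
$\zeta(t)=\exp(\int_t^{t'}\beta)\,e^{(t'-t)\Delta_N}\zeta_0$.
Letting $\epsilon\to0$, we get
\[
\ddt(\rho,\zeta)\le(3\mu^2\rho-\rho^3,\zeta)
\le2\mu^3\exp\Big(\int_t^{t'}\beta\Big)\int_\Omega\zeta_0\d x .
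\]
Since $\mu'=\beta\mu+2\mu^3$ and $\zeta_0$ is arbitrary, integration gives
\[
\rho(t')\le\mu(t')+\exp\Big(\int_0^{t'}\beta\Big)
\big(e^{t'\Delta_N}|u_0|-\mu(0)\big).
\]
The first two bounds follow by taking $\mu(0)=0$ and
$\mu(0)=\max(\kappa,\|u_0\|_{\cL^\infty})$. The third follows by letting
$\mu(0)\to\infty$, because
$\mu^2\le\kappa^2/(1-e^{-2\kappa^2t})\le\kappa^2+1/(2t)$.

For $t\ge t_1>0$, the function $u$ is now bounded and lies in
$L^2(t_1,T;\cH^1)$. Testing with $|u|^{p-2}u$ gives
\[
\frac1p\ddt\|u\|_{\cL^p}^p
+\int_\Omega\big(|u|^{p-2}|D_\ba u|^2+|u|^{p+2}\big)\d x
\le\kappa^2\|u\|_{\cL^p}^p .
\]
By \eqref{pt}, $\|u(t)\|_{\cL^p}\le e^{\kappa^2t}\|u_0\|_{\cL^p}$.
Letting $t_1\to0$ proves \eqref{Lp}.
\end{proof}

The next lemma takes the place of the embedding theorems.

\begin{lemma}\label{Diff}
Let $\ba,\bb\in\cX(0,T)$. Let $u$ and $v$ solve \eqref{U} with the
potentials $(\ba,-\omega\nabla\cdot\ba)$ and
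$(\bb,-\omega\nabla\cdot\bb)$ respectively, and suppose $|u|,|v|\le m(t)$.
Put $e=u-v$, $\E=\ba-\bb$, $X=\|D_\ba e\|$ and $Y=\|\nabla\cdot\E\|$.
Then, for a.e.\ $t$ and all $\bc\in\V$,
\begin{align}
\ddt\|e\|^2+X^2&\le2\kappa^2\|e\|^2+8m^2\|\E\|^2+2(1+\omega)mY\|e\|,
\label{de}\\
|(\bj(u,\ba)-\bj(v,\bb),\bc)|&\le m(2X+3m\|\E\|)\|\bc\|
+m\|e\|\|\nabla\cdot\bc\|.\label{dj}
\end{align}
If both pairs solve $({\rm P}_\omega)$ with the same ${\bf H}$, then
$y=2\eta\|e\|^2+\|\E\|^2$ satisfies
\begin{equation}\label{dy}
y'+2\gamma\|\nabla\times\E\|^2+\omega Y^2\le(2\kappa^2+Km^2)y,
\qquad K=13\eta(\omega+\omega^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $t$ we have $v,e\in\cH^1\cap\cL^\infty$. Thus $ve^*\in\cH^1$, and
$\nabla(ve^*)=e^*D_\bb v+v(D_\bb e)^*$. Since $D_\bb e=D_\ba e+i\E e$,
formula \eqref{normal} gives
\begin{equation}\label{key}
\Big|\int_\Omega e^*\,\bc\cdot D_\bb v\d x\Big|
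\le m\|e\|\|\nabla\cdot\bc\|+m(X+2m\|\E\|)\|\bc\|,\qquad\bc\in\V .
\end{equation}
Test the difference of the equations \eqref{U} with $e$. We have
\begin{equation}\label{id}
(D_\ba u,D_\ba e)-(D_\bb v,D_\bb e)
=X^2-(i\E v,D_\ba e)-(D_\bb v,i\E e).
\end{equation}
The cubic term is monotone, and the terms containing $\Phi$ contribute at
most $\omega mY\|e\|$. By \eqref{key} with $\bc=\E$,
\[
\frac12\ddt\|e\|^2+X^2\le\kappa^2\|e\|^2+2m\|\E\|X+2m^2\|\E\|^2
+(1+\omega)mY\|e\|,
\]
which implies \eqref{de}. Estimate \eqref{dj} follows from \eqref{key} and
\[
\bj(u,\ba)-\bj(v,\bb)={\rm Im}\big[u^*(D_\ba e-i\E v)+e^*D_\bb v\big].
\]
Testing the difference of the equations \eqref{Aeq} with $\E$ now yields
\[
\ddt\|\E\|^2+2\gamma\|\nabla\times\E\|^2+2\omega Y^2
\le\eta\big(X^2+10m^2\|\E\|^2+2mY\|e\|\big).
\]
Add $2\eta$ times \eqref{de}, and use
$2\eta(3+2\omega)mY\|e\|\le\omega Y^2
+\eta^2\omega^{-1}(3+2\omega)^2m^2\|e\|^2$.
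Both $26$ and $(3+2\omega)^2/(2\omega)$ are at most
$13(\omega+\omega^{-1})$, so \eqref{dy} follows.
\end{proof}

We record how limits are taken. Suppose that $u_n\to u$ in
$C([0,T];\cL^2)$, that $\ba_n\to\ba$ and $\Phi_n\to\Phi$ in $L^2(Q)$, and
that $u_n$ solves \eqref{U} with these potentials. By Lemma \ref{Point},
$u_n$ is bounded in $L^4(Q)$ and in $L^\infty(\Omega\times(t_1,T))$, and
$D_{\ba_n}u_n$ is bounded in $L^2(Q)$. Hence
$D_{\ba_n}u_n\rightharpoonup D_\ba u$ and
$\bj(u_n,\ba_n)\rightharpoonup\bj(u,\ba)$ in $L^2(\Omega\times(t_1,T))$,
while $D_{\ba_n}\varphi\to D_\ba\varphi$ strongly. Thus \eqref{U} passes to
the limit. So does \eqref{Aeq}, if $\ba_n\to\ba$ in $\cX(0,T)$.

\begin{lemma}\label{Gauge}
For $\omega,\omega'>0$ there is a bijection between the weak solutions of
$({\rm P}_\omega)$ and $({\rm P}_{\omega'})$. It preserves the data, $|u|$
and $\bj$, and it is continuous in $C([0,T];\cL^2)\times\cX(0,T)$.
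\end{lemma}

\begin{proof}
Solve
$\partial_t\chi-\omega'\Delta_N\chi=(\omega'-\omega)\nabla\cdot\ba$ with
$\chi(0)=0$. Then $\partial_t\chi,\Delta_N\chi\in L^2(Q)$ and
$\chi\in C([0,T];H^1)$. In particular
\begin{equation}\label{chi}
\|\nabla\chi\|_{\cX(0,t)}\le C\|\ba\|_{\cX(0,t)} .
\end{equation}
Set $(u',\ba')=(e^{i\chi}u,\ba+\nabla\chi)$, so that
$\partial_t\chi=\omega'\nabla\cdot\ba'-\omega\nabla\cdot\ba$. This identity
and \eqref{normal} give \eqref{Aeq} for the new pair. The first rule in
\eqref{chain}, with $\zeta=e^{-i\chi}\varphi$, gives \eqref{U}. The same
construction with $\omega$ and $\omega'$ exchanged produces $-\chi$, and is
therefore the inverse map. Continuity follows from the linear estimates for
$\chi$.
\end{proof}

\subsection{Existence and uniqueness for bounded data}\label{Bdd}

Let $u_0\in\cL^2\cap\cL^\infty$ and
$M=\max(\kappa,\|u_0\|_{\cL^\infty})$. Every weak solution satisfies
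$|u|\le M$, so \eqref{dy} gives uniqueness. If the applied fields differ,
the right side of \eqref{dy} acquires the term
$2\gamma\kappa\|{\bf H}_1-{\bf H}_2\|\|\nabla\times\E\|$. Gronwall's
inequality then gives the Lipschitz dependence.

For existence, first fix $\ba\in\cX(0,T)$. Approximate $\ba$ and
$\Phi=-\omega\nabla\cdot\ba$ in $L^2(Q)$ by bounded functions $\ba_n$ and
$\Phi_n$. Consider \eqref{U} with these potentials and with $|u|^2u$
replaced by the Lipschitz function $\min(|u|,M)^2u$. By Lions' theorem
\cite{DL} and the contraction principle, it has a solution
$u_n\in C([0,T];\cL^2)\cap L^2(0,T;\cH^1)$. Testing with
$(1-M/|u_n|)_+u_n$ shows that $|u_n|\le M$, so $u_n$ solves \eqref{U}
itself. For $e=u_n-u_k$ and $\E=\ba_n-\ba_k$, identity \eqref{id} and
$|e|\le2M$ give
\[
\ddt\|e\|^2\le C\big(\|e\|^2+\|\E\|^2+\|\Phi_n-\Phi_k\|^2
+\|\E\|\|D_{\ba_k}u_k\|\big).
\]
By \eqref{Lp}, $u_n$ is a Cauchy sequence in $C([0,T];\cL^2)$. Its limit
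$u[\ba]$ solves \eqref{U}, and is the only solution by \eqref{de}.

We have $\bj(u[\ba],\ba)\in L^2(Q)$. Let ${\mathcal T}\ba\in\cX(0,T)$ be
the solution of the linear problem \eqref{Aeq}, in the gauge of
$({\rm P}_\omega)$, with this current and with initial value $\ba_0$. For
two fields $\ba,\bb$ and $T_1\le1$, estimate \eqref{de} gives
\[
\sup_{t\le T_1}\|e\|^2+\int_0^{T_1}X^2\d t\le CT_1\|\E\|_{\cX(0,T_1)}^2 .
\]
Together with \eqref{dj}, this implies
\[
\|{\mathcal T}\ba-{\mathcal T}\bb\|_{\cX(0,T_1)}^2
\le C\int_0^{T_1}\|\bj(u[\ba],\ba)-\bj(u[\bb],\bb)\|_{\V'}^2\d t
\le CT_1\|\E\|_{\cX(0,T_1)}^2 .
\]
Here $C$ depends only on $M$ and the parameters. Thus ${\mathcal T}$ is a
contraction for small $T_1$. Since the bound $|u|\le M$ persists, finitely
many steps of length $T_1$ produce a solution on $[0,T]$.

\subsection{Existence and uniqueness for unbounded data}

By Lemma \ref{Gauge} we may take $\omega=1$, so that $K=26\eta$. Put
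$\alpha=(p-2)/4$. We claim that all solutions whose initial modulus is at
most $|u_0|$ have a common bound $m(t)$ with
\begin{equation}\label{theta}
m(t)^2\le\frac\vartheta t+C,\qquad K\vartheta<2\alpha .
\end{equation}
In case (c), this holds with $\vartheta=1/2$ by \eqref{pt}. In case (b),
the Sobolev inequality implies
$\|e^{t\Delta_N}\|_{L^3\to L^\infty}\le Ct^{-1/2}$ for $t\le1$
\cite[Section 2.4]{Dav}. Hence
\[
e^{t\Delta_N}|u_0|\le k+Ct^{-1/2}\|(|u_0|-k)_+\|_{L^3}
\qquad\text{for every }k>0,
\]
and \eqref{pt} allows $\vartheta$ to be arbitrarily small.

Consider two such solutions with the same $\ba_0$ and ${\bf H}$, and let
$d=\|e(0)\|$. For each of them, \eqref{Lp} gives
\[
\int_0^t\|\bj\|\d s
\le\Big(\int_0^tm^{4-p}\d s\Big)^{1/2}
\Big(\int_Q|u|^{p-2}|D_\ba u|^2\d x\d s\Big)^{1/2}\le Ct^\alpha .
\]
The field $\E$ solves a linear equation with zero initial value, whose
source is $\eta$ times the difference of the currents. Therefore
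$\|\E\|_{\cX(0,t)}\le Ct^\alpha$. Summing over dyadic time intervals, we
obtain $\int_0^tmY\d s\le Ct^\alpha$, and also
$\int_0^tm^2\|\E\|^2\d s\le Ct^{2\alpha}$. Now \eqref{de} gives
\[
y(t)\le C(d^2+t^{2\alpha}).
\]
Use this bound on $[0,s]$, and use \eqref{dy} and \eqref{theta} on $[s,T]$.
For every $s\in(0,T)$ we get
\begin{equation}\label{Holder}
\sup_{t\le T}\|e\|^2+\|\E\|_{\cX(0,T)}^2
\le Cs^{-K\vartheta}(d^2+s^{2\alpha}).
\end{equation}
If $d=0$, letting $s\to0$ proves uniqueness. For small $d>0$, the choice
$s=d^{1/\alpha}$ bounds the right side by $Cd^{2-K\vartheta/\alpha}$, and
this exponent is positive. Thus the solutions with the bounded data
$u_0\min(1,n/|u_0|)$ form a Cauchy sequence. Their limit is a weak
solution.

The constants in \eqref{Holder} do not depend on $\ba_0$ or ${\bf H}$, and
they are uniform for $u_0$ in a compact subset of $\cL^2\cap\cL^p$. On
such sets of data, the solution map is therefore a uniform limit of
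continuous maps. Hence it is continuous.

\subsection{Regularity of the weak solution}

Assume the additional hypotheses in case (a). Since $\bj\in L^2(Q)$, we may
test Galerkin approximations of the linear problem \eqref{Aeq} with their
time derivatives:
\[
\|\partial_t\ba\|^2+\frac12\ddt\big(\gamma\|\nabla\times\ba-\kappa{\bf H}\|^2
+\omega\|\nabla\cdot\ba\|^2\big)
=\eta(\bj,\partial_t\ba)
-\gamma\kappa(\nabla\times\ba-\kappa{\bf H},\partial_t{\bf H}).
\]
This gives $\ba\in L^\infty(0,T;\V)\cap H^1(0,T;{\bf L}^2)$. In Section
\ref{Bdd} we can now choose
$\ba_n\in C^1([0,T];{\bf L}^2\cap{\bf L}^\infty)$ converging to $\ba$ in
$H^1(0,T;{\bf L}^2)$. The forms $(D_{\ba_n}\cdot,D_{\ba_n}\cdot)$ on
$\cH^1$ are Hermitian and $C^1$ in time, so the same test gives
\[
\|\partial_tu_n\|^2+\ddt\|D_{\ba_n}u_n\|^2
\le C(\|u_n\|^2+\|\Phi_n\|^2)+2M\|\partial_t\ba_n\|\|D_{\ba_n}u_n\|
\]
in integrated form. Since
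$\|\nabla u_n\|\le\|D_{\ba_n}u_n\|+M\|\ba_n\|$, we conclude that
$u\in L^\infty(0,T;\cH^1)\cap H^1(0,T;\cL^2)$.

Finally, split $\bc\in C_c^\infty(\Omega)^3$ as $\bc_1+\bc_2$, where
$\bc_1$ is the orthogonal projection of $\bc$ onto the closure of
$\nabla H^1$ in ${\bf L}^2$. Both parts belong to $\V$, with
$\nabla\times\bc_1=0$ and $\nabla\cdot\bc_2=0$. Testing \eqref{Aeq} with
each part gives
\[
|(\nabla\cdot\ba,\nabla\cdot\bc)|
+|(\nabla\times\ba-\kappa{\bf H},\nabla\times\bc)|
\le C(\|\partial_t\ba\|+\|\bj\|)\|\bc\|.
\]
This proves \eqref{reg} and completes the proof of Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}

We use the variables of Section 3, and take $x_0=0$ and $r=|x|$. By Lemma
\ref{Gauge} it is enough to work with $({\rm P}_1)$. We construct an
unstable solution of a limiting linear problem, then a family of solutions
in $\R^3$, and finally transfer this family to $\Omega$.

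\subsection{An unstable linear problem}

Let $\delta>0$ be small and $\Lambda=\delta^{-9}$. In this subsection,
$C$ and $c$ are positive constants independent of $\delta$. Let $\sigma$ be
the surface measure on the unit sphere, let
$G(z,\tau)=(4\pi\tau)^{-1/2}e^{-z^2/(4\tau)}$, and write
$G_6=\partial_z^6G$. With $\tau=t+\delta$, define
\[
S(x,t)=\Delta^3e^{\tau\Delta}\sigma
=\frac{G_6(r-1,\tau)-G_6(r+1,\tau)}r,\qquad
h(x,t)=\sum_{k\in\mathbb Z}\Lambda^kS(\Lambda^kx,\Lambda^{2k}t).
\]
As $S(\cdot,0)$ is a Schwartz function, $h_0=h(\cdot,0)$ satisfies
$|h_0|\le C_\delta/|x|$. Moreover $h=e^{t\Delta}h_0$ and
$h(x,t)=\Lambda h(\Lambda x,\Lambda^2t)$. The Gaussian bounds for the heat
kernel give
\begin{equation}\label{S}
|\nabla^jS|\le C\tau^{-(9+j)/2}e^{-(r-1)^2/(8\tau)},\qquad j=0,1 .
\end{equation}
For $\Lambda^{-1}\le t\le\Lambda$, summing this over $k\ne0$ gives
$|\nabla^j(h-S)|\le C\Lambda^{-(1+j)/2}$. Consequently
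\begin{equation}\label{eps}
2h_r+h^2\le2S_r+S^2+\varepsilon(t),\qquad
\varepsilon(t)=C(\Lambda^{-1}+\Lambda^{-1/2}\tau^{-9/2}),\qquad
\int_0^\Lambda\varepsilon\d t\le C .
\end{equation}

Let $\cY$ be the space of real $C^1$ triples $W=(\varrho,g,\bq)$ on $\R^3$,
with $\varrho,g$ radial and $\bq=q(r)x/r$, for which
\[
\|W\|_\cY=\sup_xe^{|x|}(|W|+|\nabla W|)<\infty .
\]
For $0<t\le\Lambda$ we have
\begin{equation}\label{heat}
\|e^{t\Delta}W\|_\cY\le C_\delta\|W\|_\cY,\qquad
\|e^{t\Delta}W\|_\cY\le C_\delta t^{-1/2}\sup_xe^{|x|}|W|.
\end{equation}
Consider the linear system
\begin{equation}\label{lin}
\partial_t\varrho=\Delta\varrho,\qquad
\partial_tg=\Delta g-2\bq\cdot\nabla h-h^2g,\qquad
\partial_t\bq=\Delta\bq-2g\nabla h-h^2\bq .
\end{equation}
For a solution on $[\Lambda^{-1},\Lambda]$ with
$W(\cdot,\Lambda^{-1})=Z\in\cY$, define
\[
(\cM Z)(x)=\Lambda W(\Lambda x,\Lambda).
\]
The operator $\cM$ is compact on $\cY$. Indeed, Duhamel's formula bounds
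$W(\cdot,\Lambda)$ in $\cY$ and in $C^{1,1/2}$, and the dilation improves
the decay to $e^{-\Lambda|x|}$.

\begin{lemma}\label{Unst}
If $\delta$ is small enough, the spectral radius of $\cM$ exceeds
$\Lambda^4$.
\end{lemma}

\begin{proof}
The cone $|\bq|\le g$ is preserved by \eqref{lin}. To see this, let
$\hat\bq=\bq/|\bq|$, with $\hat\bq=0$ where $\bq=0$. Kato's inequality
gives
\[
(\partial_t-\Delta)(|\bq|-g)\le(2\hat\bq\cdot\nabla h-h^2)(|\bq|-g),
\]
and the maximum principle applies. For a solution in the cone, $w=g+q$
satisfies $w\ge0$, $w\ge2q$ and
\[
w_t=w_{rr}+\frac2rw_r-\frac{2q}{r^2}-(2h_r+h^2)w .
\]
If $\Psi(r,t)\ge0$ has compact support in $r>0$, integration by parts and
\eqref{eps} therefore give
\begin{equation}\label{dual}
\ddt\int w\Psi\d r\ge\int w\Big[\Psi_t+\Psi_{rr}-\frac2r\Psi_r
-(2S_r+S^2+\varepsilon)\Psi\Big]\d r .
\end{equation}

We build $\Psi$ from moving bumps. Given Lipschitz functions
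$0<r_-(t)<r_0(t)<r_+(t)$, let $\ell_\pm=|r_\pm-r_0|$ and
\[
B(r,t)=(1-\xi^2)_+^2,\qquad
\xi=(r-r_0)/\ell_\pm\quad\text{for }\pm(r-r_0)\ge0 .
\]
This function is $C^{1,1}$ in $r$, and
\begin{equation}\label{bump}
B_t+B_{rr}-\frac2rB_r\ge-C\Theta B,\qquad
\Theta=(r_0')^2+r_-^{-2}+\sum_\pm\big((\ell_\pm')^2+\ell_\pm^{-2}\big).
\end{equation}
Indeed, on the support put $z=1-\xi^2$ and $\ell=\ell_\pm$. Then
$B_{rr}=(8\xi^2-4z)/\ell^2$ and
\[
|B_t|+\frac2r|B_r|\le C\Theta^{1/2}\frac{z|\xi|}\ell
\le\frac{4\xi^2}{\ell^2}+C\Theta z^2,
\]
while $4\xi^2-4z\ge-4z^2$. We call the bump symmetric if
$\ell_\pm=r_0/2$. Let $I(t)=\int wB\d r$, where $B$ is the symmetric bump
with $r_0=\sqrt t$. We prove in three steps that
\begin{equation}\label{gain}
I(\Lambda)\ge\exp(c\delta^{-2}-C\delta^{-1})\,I(\Lambda^{-1}).
\end{equation}

\emph{Step 1: $\Lambda^{-1}\le t\le\delta$.} Take for $\Psi$ the symmetric
bump with $r_0=\sqrt t+(t-\Lambda^{-1})/(4\delta)$. Its support lies in
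$r\le1/2$, where $S$ and $S_r$ are bounded by \eqref{S}. Also
$\Theta\le C(t^{-1}+\delta^{-2})$, and at $t=\delta$ the support lies in
$[1/8,1/2]$. From \eqref{dual} and \eqref{bump},
\begin{equation}\label{s1}
\int_{1/8}^{1/2}w(r,\delta)\d r\ge e^{-C/\delta}I(\Lambda^{-1}).
\end{equation}

\emph{Step 2: $\delta\le t\le t_1$,} where $t_1$ is a small constant
independent of $\delta$. Put
\[
P=\frac{G_6(r-1,\tau)}r,\qquad
U=\int_{1/16}^rP(s,t)\d s,\qquad
J=\int_{1/16}^r\frac{P(s,t)}{s^2}\d s .
\]
For $1/16\le r\le1$ and $\tau\le1$, the difference $S-P$ and its derivative
are $O(\tau^{-4}e^{-1/(8\tau)})$. Hence $2S_r+S^2\le2P_r+P^2+C$ there.
Since $P_t=P_{rr}+2P_r/r$, and $P,P_r$ are bounded at $r=1/16$, we also
have
\[
U_t=P_r+\frac{2P}r+2J+O(1).
\]
Insert $\Psi=e^UB$ in \eqref{dual}, with $B$ supported in $[1/16,1]$. The
terms $P^2$, $P_r$ and $P/r$ cancel exactly, and we are left with
\begin{equation}\label{cancel}
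\ddt\int we^UB\d r\ge\int we^U
\big[2PB_r+(2J-C\Theta-C-\varepsilon)B\big]\d r .
\end{equation}

The function $F=G_6(\cdot,1)$ is a Hermite polynomial times a Gaussian. Its
smallest zero $z_*<0$ is simple, and $F>0$ on $(-\infty,z_*)$. Fix
$0<\nu<|z_*|$ so small that $F<0$ on $(z_*,z_*+\nu]$ and
$\int_{-\infty}^{z_*+\nu}F>0$. At $r=1+z\sqrt\tau$,
\[
\tau^3J=\int_{-15/(16\sqrt\tau)}^z\frac{F(s)}{(1+s\sqrt\tau)^3}\d s
\longrightarrow\int_{-\infty}^zF(s)\d s\qquad\text{as }\tau\to0,
\]
uniformly for $|z-z_*|\le\nu$. We can therefore fix $t_1\le1/2$ such that
\begin{equation}\label{J}
J\ge c\tau^{-3}\quad\text{and}\quad r\in[1/2,1]
\qquad\text{whenever }|z-z_*|\le\nu,\ \tau\le2t_1 .
\end{equation}
From now on $\delta<t_1/4$. Choose
\[
r_0=1+z_*\sqrt\tau,\qquad r_+=r_0+\nu\sqrt\tau,\qquad
r_-=r_0-\nu\sqrt\tau\quad\text{for }t\ge2\delta .
\]
On $[\delta,2\delta]$, continue $r_-$ affinely so that $r_-(\delta)=1/16$.
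Then $\ell_\pm\ge\nu\sqrt\tau$ throughout. We have
$\Theta\le C\delta^{-2}$ for $t\le2\delta$, and $\Theta\le C/\tau$
afterwards.

The peak of $B$ is at the first zero of $P$, so $PB_r\ge0$. Also $J\ge0$ on
the support of $B$, and $J\ge c\tau^{-3}$ there when $t\ge2\delta$. By
\eqref{cancel}, the integral $\int we^UB\d r$ is multiplied between the
times $\delta$ and $t_1$ by at least $\exp(c\delta^{-2}-C\delta^{-1})$.
At $t=\delta$ we have $U\ge0$ and $B\ge c$ on $[1/8,1/2]$. At $t=t_1$ we
have $e^UB\le C$, with support in $[1/2,1]$. Hence
\begin{equation}\label{s2}
\int_{1/2}^1w(r,t_1)\d r\ge\exp(c\delta^{-2}-C\delta^{-1})
\int_{1/8}^{1/2}w(r,\delta)\d r .
\end{equation}

\emph{Step 3: $t_1\le t\le\Lambda$.} Take the symmetric bump whose center
moves affinely from $3/4$ to $1$ during $[t_1,1]$ and equals $\sqrt t$
afterwards. At $t=t_1$ it is bounded below on $[1/2,1]$. By \eqref{S},
$\Theta+|2S_r+S^2|\le C/t$. Thus
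\[
I(\Lambda)\ge c\Lambda^{-C}\int_{1/2}^1w(r,t_1)\d r .
\]
With \eqref{s1} and \eqref{s2}, this proves \eqref{gain}.

The number $I(\Lambda^{-1})$ is a bounded linear functional $I_0(Z)$ of
$Z\in\cY$, and a change of variables gives $I(\Lambda)=I_0(\cM Z)$. Since
$\cM$ preserves the cone, we can iterate \eqref{gain}, starting from any
$Z$ in the cone with $I_0(Z)>0$. The spectral radius is therefore at least
$\exp(c\delta^{-2}-C\delta^{-1})$. This exceeds $\Lambda^4=\delta^{-36}$
for small $\delta$.
\end{proof}

We now fix such a $\delta$, so that $\Lambda$, $h$ and $\cM$ are absolute.
We also fix $\theta=\Lambda^{2\lambda}$ with $\lambda>2$, smaller than the
spectral radius, such that $\cM$ has no spectrum on the circle of radius
$\theta$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the
exterior and the interior of this circle. They are real, and $\Pi_+\ne0$.

\subsection{Construction of solutions in the whole space}

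Choose $R$ such that $\{r<4R\}\subset\Omega$. Let $0\le\zeta_0\le1$ be a
smooth radial function, equal to $1$ for $r\le R/2$ and to $0$ for
$r\ge R$. Our initial data are
\[
u_0=f_0:=\eta^{-1/2}\zeta_0h_0,\qquad\ba_0=0 .
\]
Let $f$ solve $f_t=\Delta f+\kappa^2f-f^3$ in $\R^3$ with $f(0)=f_0$. It is
obtained from truncated data by \eqref{de} with $\E=0$, and it is real,
radial, and smooth for $t>0$. By \eqref{pt},
\[
|f|\le e^{\kappa^2t}e^{t\Delta}|f_0|\le C\eta^{-1/2}(r+\sqrt t)^{-1}
\qquad\text{for }\kappa^2t\le1 .
\]
Duhamel's formula gives
\[
\sqrt\eta f-h=e^{t\Delta}((\zeta_0-1)h_0)
+\sqrt\eta\int_0^te^{(t-s)\Delta}(\kappa^2f-f^3)\d s .
\]
Use $\|f^3\|_{L^2}\le C\eta^{-3/2}s^{-3/4}$ for $s<t/2$, and supremum
bounds in all other terms. For $\kappa^2t\le1$ we obtain, with an absolute
constant $C$,
\begin{equation}\label{close}
\sqrt t\,\|\sqrt\eta f-h\|_{L^\infty}
+t\|\nabla(\sqrt\eta f-h)\|_{L^\infty}
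\le C\big(\eta^{-1}+\kappa^2t+\sqrt t/R\big).
\end{equation}

We look for solutions of \eqref{U}--\eqref{Aeq} of the form
\[
u=f+e,\qquad e=\varrho+ig,\qquad\ba=\sqrt\eta\,\bq,\qquad
\Phi=-\nabla\cdot\ba+\eta fg,
\]
with $W=(\varrho,g,\bq)$ radial as above. Since $\nabla\times\ba=0$, the
parameter $\gamma$ disappears, and the equations are
\begin{equation}\label{nonlin}
\begin{aligned}
\partial_te&=\Delta e-2i\ba\cdot\nabla u-|\ba|^2u-i\eta fgu
+\kappa^2e+f^3-|u|^2u,\\
\partial_t\ba&=\Delta\ba-2\eta g\nabla f
+\eta(\varrho\nabla g-g\nabla\varrho-|u|^2\ba).
\end{aligned}
\end{equation}
Their linear part is \eqref{lin} with $\sqrt\eta f$ in place of $h$, plus
the terms $(\kappa^2-3f^2)\varrho$ and $(\kappa^2-f^2)g$. The remainder is
a polynomial in $f,W,\nabla W$ which is at least quadratic in
$(W,\nabla W)$.

Rescale by setting
\[
W_k(x,t)=\Lambda^{-k}W(\Lambda^{-k}x,\Lambda^{-2k}t),\quad
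\Lambda^{-1}\le t\le\Lambda,\qquad Z_k=W_k(\cdot,\Lambda^{-1}).
\]
Then $Z_{k-1}(x)=\Lambda W_k(\Lambda x,\Lambda)$. By \eqref{close}, for
$\eta\ge1$ and large $k$, the coefficients of the linear part of the
equation for $W_k$ differ from those of \eqref{lin} by at most
\[
C(\eta^{-1}+\kappa^2\Lambda^{-2k}+\Lambda^{-k}/R)
\]
in the supremum norm. The coefficients of the nonlinear part are bounded by
$C_\eta$. Duhamel's formula and \eqref{heat} therefore give the following
statement. For each $\epsilon_0>0$ there is $\eta_0$, depending only on
$\epsilon_0$, such that for $\eta\ge\eta_0$ and $k>k_0(\epsilon_0,\kappa,R)$
the equation for $W_k$ can be solved for all $Z_k$ in a ball of $\cY$ about
$0$ whose radius does not depend on $k$. On this ball,
$\|W_k(t)\|_\cY\le C\|Z_k\|_\cY$ and
\begin{equation}\label{rec}
Z_{k-1}=\cM Z_k+\cN_k(Z_k),\qquad\cN_k(0)=0,\qquad
{\rm Lip}\,\cN_k\le\epsilon_0 .
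\end{equation}

We solve \eqref{rec} by the Lyapunov--Perron method. Given a small
$Z\in\Pi_+\cY$, consider for $k\ge k_0$ the equations
\[
Z_k=\cM^{k_0-k}Z-\sum_{j=k_0+1}^k\cM^{j-k-1}\Pi_+\cN_j(Z_j)
+\sum_{j>k}\cM^{j-k-1}\Pi_-\cN_j(Z_j),
\]
where negative powers are taken on $\Pi_+\cY$. The series
$\sum_{n\ge0}\theta^n\|\cM^{-n}\Pi_+\|$ and
$\sum_{n\ge0}\theta^{-n}\|\cM^n\Pi_-\|$ converge. So if $\epsilon_0$ is a
sufficiently small absolute constant, the right side is a contraction on a
small ball for the norm $\sup_k\theta^{k-k_0}\|Z_k\|_\cY$. \emph{This
choice fixes $\eta_0$.} The fixed point satisfies \eqref{rec} and
$\Pi_+Z_{k_0}=Z$.

From now on, constants may depend on $\eta,\kappa,R,T$. We have obtained a
continuum of distinct solutions of \eqref{nonlin} on $(0,T_0]$, where
$T_0=\Lambda^{-2k_0-1}$. Increasing $k_0$, we may assume $T_0\le T$. The
solutions are smooth for $t>0$ by parabolic regularity, and
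\begin{equation}\label{W}
|W|+\sqrt t\,|\nabla W|\le Ct^{\lambda-1/2}e^{-cr/\sqrt t}.
\end{equation}

To pass to the gauge of $({\rm P}_1)$, set
\[
\chi(t)=\eta\int_0^te^{(t-s)\Delta}(fg)(s)\d s,\qquad
(v,\bb)=(e^{i\chi}u,\ba+\nabla\chi).
\]
The new electric potential is $\Phi-\partial_t\chi=-\nabla\cdot\bb$, so
$(v,\bb)$ solves $({\rm P}_1)$ in $\R^3$. By \eqref{W},
$|\chi|+\sqrt t|\nabla\chi|+t|\nabla^2\chi|
\le Ct^\lambda e^{-cr/\sqrt t}$. Therefore
\begin{equation}\label{vb}
|v-f|+|\bb|+\sqrt t\,\big(|\nabla(v-f)|+|\nabla\bb|\big)
\le Ct^{\lambda-1/2}e^{-cr/\sqrt t}.
\end{equation}

Distinct solutions $W$ give distinct pairs $(v,\bb)$. Indeed, suppose that
two of them, labelled $1$ and $2$, give the same pair. With
$\chi=\chi_1-\chi_2$ we have $u_2=e^{i\chi}u_1$, and hence
\[
\partial_t\chi-\Delta\chi=\eta f(g_1-g_2)
=-\eta f^2\sin\chi-\eta f\,{\rm Im}\big[(e^{i\chi}-1)e_1\big].
\]
Since $\|\chi(t)\|_{L^\infty}\to0$ as $t\to0$, the right side has the form
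$\beta(x,t)\chi$ with $\beta\le Ct^{\lambda-1}$. The maximum principle
gives $\chi=0$, so the two solutions coincide.

\subsection{Non-uniqueness in a given domain}

Let $\zeta_1$ be smooth, equal to $1$ for $r\le2R$ and to $0$ for
$r\ge3R$. For one of the pairs constructed above, put
$(\hat v,\hat\bb)=(\zeta_1v,\zeta_1\bb)$. We write $O(t^\infty)$ for a
quantity bounded by $C_Nt^N$ for every $N$. On $r\ge2R$, the function $f$
is $O(t^\infty)$, pointwise and in $L^2$, by \eqref{pt}. The same holds
pointwise for $\nabla f$, by the interior gradient estimate. In view of
\eqref{vb}, the pair $(\hat v,\hat\bb)$ solves $({\rm P}_1)$ in
$\Omega\times(0,T_0]$ up to source terms that are $O(t^\infty)$ in $L^2$.

For $0<s<T_0$, let $(u^s,\ba^s)$ be the solution of $({\rm P}_1)$ in
$\Omega\times(s,T)$ with the bounded data $(\hat v,\hat\bb)(s)$, given by
Section \ref{Bdd}. We have $|\hat v|\le Ct^{-1/2}$. Also
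$|u^s|\le Ct^{-1/2}$, by the second bound in \eqref{pt} for $t\le2s$ and
the third for $t\ge2s$.

Apply Lemma \ref{Diff} to $(u^s,\ba^s)$ and $(\hat v,\hat\bb)$. The source
terms add $y+O(t^\infty)$ to the right side of \eqref{dy}. Thus, for a
fixed constant $K_1$,
\[
y'+c\|\E\|_\V^2\le\frac{K_1}t\,y+O(t^\infty),\qquad y(s)=0 .
\]
It follows that, uniformly in $s$,
\begin{equation}\label{shadow}
\|u^s(t)-\hat v(t)\|+\|\ba^s-\hat\bb\|_{\cX(s,t)}=O(t^\infty),
\qquad s\le t\le T_0 .
\end{equation}
For $s'<s$, the solutions $(u^{s'},\ba^{s'})$ and $(u^s,\ba^s)$ therefore
differ by $O(s^\infty)$ at time $s$. By \eqref{dy}, this difference is
amplified on $[s,T]$ by at most a fixed power of $1/s$. So $(u^s,\ba^s)$
converges as $s\to0$ to a solution $(u,\ba)$ on $(0,T]$, which satisfies
\eqref{shadow} with $s=0$.

In particular $u(t)\to f_0$ and $\ba(t)\to0$ in $L^2$ as $t\to0$, and
$\ba\in\cX(0,T)$. The bounds \eqref{Lp} with $p=2$ are uniform in $s$.
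Hence $(u,\ba)$ is a weak solution with data $(f_0,0)$.

Suppose that two pairs $(v_1,\bb_1)$ and $(v_2,\bb_2)$ lead to the same
$(u,\ba)$. By \eqref{shadow} and \eqref{vb}, their difference is
$O(t^\infty)$ in $L^2(\R^3)$. Estimate \eqref{dy} in $\R^3$ gives
$y(t)\le(t/s)^{K_1}y(s)$, and the right side tends to $0$ as $s\to0$. So
the two pairs are equal. We thus have a continuum of weak solutions of
$({\rm P}_1)$, and by Lemma \ref{Gauge} also of \eqref{PDE1}--\eqref{init},
with $\psi_0=f_0/\kappa$.

By \eqref{vb}, \eqref{shadow} and \eqref{chi}, these solutions satisfy
$\|\ba\|_{\cX(0,t)}\le Ct^\lambda$ in either gauge. Together with
$|u|\le Ct^{-1/2}$, this gives $\nabla u=D_\ba u+i\ba u\in L^2(Q)$.

Finally, if a weak solution has $\bj=0$, then \eqref{Aeq} forces $\ba=0$.
Equation \eqref{U} with $\ba=0$ and $\Phi=0$ has exactly one solution with
datum $f_0$, by \eqref{de} and truncation of the datum. That solution is
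real, so its current does vanish. The proof of Theorem \ref{T2} is
complete.\qed

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of
Leray solutions of the forced Navier--Stokes equations,
\emph{Ann. of Math.} 196 (2022), 415--455.

\bibitem{ABC2} D. Albritton, E. Bru\'e and M. Colombo, Gluing non-unique
Navier--Stokes solutions, \emph{Ann. PDE} 9 (2023).

\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic
differential equations, \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{CHL} Z. Chen, K.-H. Hoffmann and J. Liang, On a non-stationary
Ginzburg--Landau superconductivity model,
\emph{Math. Methods Appl. Sci.} 16 (1993), 855--875.

\bibitem{DS} J. Dahne and V. \v Sver\'ak, Non-uniqueness for the complex
Ginzburg--Landau equation, arXiv:2609.08985.

\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and
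Numerical Methods for Science and Technology}, Vol. 5, Springer, 1992.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory},
Cambridge University Press, 1989.

\bibitem{Du94} Q. Du, Global existence and uniqueness of solutions of the
time-dependent Ginzburg--Landau model for superconductivity,
\emph{Appl. Anal.} 53 (1994), 1--17.

\bibitem{FGG} J. Fan, H. Gao and B. Guo, Uniqueness of weak solutions to
the 3D Ginzburg--Landau superconductivity model,
\emph{Int. Math. Res. Not.} (2015), 1239--1246.

\bibitem{FJ} J. Fan and S. Jiang, Global existence of weak solutions of a
time-dependent 3-D Ginzburg--Landau model for superconductivity,
\emph{Appl. Math. Lett.} 16 (2003), 435--440.

\bibitem{FO09} J. Fan and T. Ozawa, Uniqueness of weak solutions to the
Cauchy problem for the 3-D time-dependent Ginzburg--Landau model for
superconductivity, \emph{Differential Integral Equations} 22 (2009), 27--34.

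\bibitem{FO12} J. Fan and T. Ozawa, Uniqueness of weak solutions to the
Ginzburg--Landau model for superconductivity,
\emph{Z. Angew. Math. Phys.} 63 (2012), 453--459.

\bibitem{FKT} J. Fleckinger-Pell\'e, H. G. Kaper and P. Tak\'a\v c,
Dynamics of the Ginzburg--Landau equations of superconductivity,
\emph{Nonlinear Anal.} 32 (1998), 647--665.

\bibitem{GL} V. L. Ginzburg and L. D. Landau, On the theory of
superconductivity, \emph{Zh. Eksp. Teor. Fiz.} 20 (1950), 1064--1082.

\bibitem{GE} L. P. Gor'kov and G. M. Eliashberg, Generalization of the
Ginzburg--Landau equations for non-stationary problems in the case of
alloys with paramagnetic impurities, \emph{Soviet Phys. JETP} 27 (1968),
328--334.

\bibitem{GS} S. Gustafson and I. M. Sigal, The stability of magnetic
vortices, \emph{Comm. Math. Phys.} 212 (2000), 257--275.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Are the incompressible 3d
Navier--Stokes equations locally ill-posed in the natural energy space?,
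\emph{J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{Li17} B. Li, Convergence of a decoupled mixed FEM for the dynamic
Ginzburg--Landau equations in nonsmooth domains with incompatible initial
data, arXiv:1605.01208.

\bibitem{LY} B. Li and C. Yang, Global well-posedness of the time-dependent
Ginzburg--Landau superconductivity model in curved polyhedra,
arXiv:1411.4235.

\bibitem{LZ} B. Li and Z. Zhang, Mathematical and numerical analysis of
time-dependent Ginzburg--Landau equations in nonconvex polygons based on
Hodge decomposition, arXiv:1410.3547.

\bibitem{RW} A. Rodr\'iguez-Bernal and B. Wang, Cauchy problem for the
time-dependent Ginzburg--Landau model of superconductivity,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 130 (2000), 1383--1404.

\bibitem{TW95} Q. Tang and S. Wang, Time dependent Ginzburg--Landau
equations of superconductivity, \emph{Phys. D} 88 (1995), 139--166.

\bibitem{PV} \emph{The stability and uniqueness of the power-law vortex},
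arXiv:2612.10078.

\end{thebibliography}

\end{document}
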